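\documentclass[11pt,oneside]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}

\title{Flux Modularity, Monodromy, and the F-Theory Fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kachru, Nally, and Yang conjectured that the weight-two eigenforms attached to a line of supersymmetric flux vacua on the mirror octic are those of the F-theory fiber, after a twist chosen by hand. We prove their conjecture and show that it is an instance of a general theorem. For any family of flux vacua over a number field in which the axiodilaton varies and the flux lattice has multiplicity one under monodromy, the F-theory fiber has a canonical arithmetic model, and its Galois representation is that of the fluxes. This establishes flux modularity, without the Hodge conjecture, on all codimension-one families of vacua over $\Q$ with varying axiodilaton when $h^{2,1}\ge3$, and under one condition on the periods when $h^{2,1}=2$. For the vacua on the mirrors of the hypersurfaces in $\PP(1,1,2,2,2)$ and $\PP(1,1,2,2,6)$, we also find the algebraic cycle behind the fluxes, realize every quadratic twist by a rational model of the threefold, and express the whole degree-six $L$-function in terms of modular forms.
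\end{abstract}
\clearpage
\tableofcontents

\section{Introduction}

Every elliptic curve over $\Q$ is associated to a weight-two eigenform \cite{modularity}. The flux modularity conjecture of Kachru, Nally, and Yang (KNY) \cite{KNY1} asserts that such eigenforms also occur in the middle cohomology of any Calabi-Yau threefold (CY3) over $\Q$ that supports a supersymmetric flux vacuum. The difficulty is that the fluxes are topological classes. Nothing in their definition says that their span is preserved by a Galois group, and \cite{KNY1} appeals to the Hodge conjecture at this step.

In a sequel \cite{KNY2}, the same authors proposed that the elliptic curve behind the eigenform is the F-theory fiber, the torus whose modulus is the axiodilaton $\tau$. They studied the mirror of
\begin{equation}\label{eq:octic}
x_1^8+x_2^8+x_3^4+x_4^4+x_5^4-2\phi\,x_1^4x_2^4=0
\end{equation}
and found that $j(\tau)$ is a rational function of $\phi$ with rational coefficients. After twisting Sen's form of the fiber \cite{Sen} to match the eigenform at $\phi=0$, they arrived at
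\begin{equation}\label{eq:KNY}
\E_\phi:\quad y^2=x^3+\Big(1-\frac{4\phi^2}{3}\Big)x+\Big(\frac{2\phi}{3}-\frac{16\phi^3}{27}\Big).
\end{equation}
Their main result is the conjecture that $\E_\phi$ and $\E_{-\phi}$ give the eigenforms of the two rational models $\pm\phi$ for all rational $\phi$. It rests on a comparison with the $\zeta$-functions at small primes in \cite{Kadir}.

The question we address is whether the F-theory fiber had to have a rational model with the right eigenform. We will show that it did. Our main result, Theorem~\ref{thm:main}, applies to any family of vacua in which $\tau$ varies and the monodromy representation of the fluxes occurs only once in $H^3$. It shows that the fluxes span a Galois representation, that $j(\tau)$ is defined over the same number field, and that exactly one model of the fiber reproduces this representation. No equation for the threefold is needed.

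When equations are available we can say more. We prove the conjecture of \cite{KNY2} over every number field, using an explicit algebraic cycle. We also answer two further questions raised there, by treating $\PP(1,1,2,2,6)$ and by building a model of the threefold for each quadratic twist of the curve. Finally, we prove that the remaining rank-four part of $H^3$ is modular as well.

The closest subsequent work is that of Candelas, de la Ossa, Kuusela, and McGovern \cite{CdOKM}, who found the same pattern on $\Z_2$-symmetric loci in several multiparameter families. Their identification of the two elliptic curves rests on computation and on Deligne's period conjecture, although for the Hulek-Verrill family they also exhibit an elliptic surface in the threefold. Theorem~\ref{thm:main} gives an unconditional reason for this pattern. Further loci where the Hodge structure splits are studied in \cite{BDKP,HodgePoints}. Modularity has been established at particular points, such as Fermat points \cite{Schimmrigk} and the attractors treated in \cite{Dummigan,ChenScheidegger}, and for threefolds containing suitable elliptic ruled surfaces \cite{HV}. We know of no earlier proof for a general class of families that does not start from such a cycle.

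Several of our tools are borrowed. Monodromy was used to control fields of definition in Hodge theory in \cite{KOU,Kreutz}. Snowden and Tsimerman \cite{ST} construct elliptic curves from rank-two $\ell$-adic sheaves on arithmetic surfaces with rational Frobenius traces; for us, the existence of such a sheaf and the rationality of its traces are part of what must be proved. Our case study uses the twist construction of K3 fibrations \cite{HS,GKY}, the ruled-surface idea of \cite{HV}, and a tensor decomposition of Tate modules as in \cite{Ribet,FG}.

The paper is organized as follows. Section~\ref{sec:systems} sets up families of flux vacua and gives a criterion for multiplicity one. Section~\ref{sec:general} states and proves the general theorem. Section~\ref{sec:case} treats the two hypersurfaces, and Section~\ref{sec:conclusion} lists what remains open. The cohomology computation for the case study is in Appendix~\ref{app}.

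\section{Flux Systems and Twists}
\label{sec:systems}

\subsection{Families Over Number Fields}

Let $K\subset\CC$ be a number field with absolute Galois group $G_K$. Let $S$ be a smooth, geometrically connected, quasi-projective variety of dimension $d\ge1$ over $K$. We consider a smooth projective family $\pi:\mathcal X\to S$ of CY3s over $K$, so the fibers $X_s$ have trivial canonical bundle and $h^{1,0}=h^{2,0}=0$.

The groups $H^3(X_s,\Z)$ modulo torsion form a local system $H$, which is a representation of $\Gamma=\pi_1(S(\CC))$. For each prime $\ell$, \'etale cohomology makes $H_\ell=H\otimes\Z_\ell$ a representation of the middle term of
\begin{equation}\label{eq:pi1}
1\longrightarrow\pi_1(S_{\bar K})\longrightarrow\pi_1(S)\longrightarrow G_K\longrightarrow1 .
\end{equation}
The left term is the profinite completion of $\Gamma$. A point $s\in S(K)$ splits this sequence, and the resulting action of $G_K$ is the usual one on the cohomology of $X_s$. For a family $\E$ of elliptic curves we write $H^1(\E)$ and $H^1_\ell(\E)$ for the analogous objects. Tate twists are suppressed when we work over $\CC$.

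We will use three standard facts.
\begin{itemize}
\item[(F1)] If $V,V'$ are polarizable variations of Hodge structure on $S(\CC)$, then $\Hom_\Gamma(V,V')$ has a Hodge structure for which its inclusion in each $\Hom(V_s,V'_s)$ is a morphism. Moreover, $\E\mapsto H^1(\E)$ is an anti-equivalence from elliptic curves over $S_\CC$ to polarizable integral variations of rank two and type $(1,0)+(0,1)$. See \cite[\S\S4.1, 4.4]{HodgeII} and \cite[\S7]{Schmid}.
\item[(F2)] If $j(\E)$ is not constant, the monodromy group of $H^1(\E)$ has finite index in $\mathrm{SL}(2,\Z)$. Hence $H^1(\E)\otimes\Q$ is absolutely irreducible under every finite-index subgroup of $\Gamma$.
\item[(F3)] Over a field of characteristic zero, two elliptic curves with the same invariant $j\ne0,1728$ are quadratic twists of each other. Twisting multiplies $H^1_\ell$ by the corresponding quadratic character \cite[\S X.5]{Silverman}.
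\end{itemize}

\subsection{Flux Systems}

A supersymmetric flux vacuum on $X_s$ consists of independent integral classes $f,h$ and a point $\tau$ of the upper half plane with
\begin{equation}\label{eq:G3}
G_3=f-\tau h\in H^{2,1}(X_s).
\end{equation}
Tadpole and orientifold conditions will play no role. A \emph{flux system} is a saturated rank-two local subsystem $\Lambda\subset H$ that has, at every point, a basis $f,h$ satisfying Eq.~\ref{eq:G3}. Saturation means that $H/\Lambda$ is torsion-free, and corresponds to the use of primitive fluxes in \cite{KNY2}.

By the Hodge-Riemann relations, the cup product is nondegenerate on $\Lambda$ and polarizes it. So by (F1) there is an elliptic curve $\E_\Lambda$ over $S_\CC$ with $H^1(\E_\Lambda)=\Lambda$, the Hodge types being shifted by $(1,1)$. Its fiber at $s$ is $\CC/(\Z+\tau(s)\Z)$, and we call it the \emph{F-theory fiber}. At this stage it is defined only over $\CC$.

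\subsection{Multiplicity One}

We say that $\Lambda$ has \emph{multiplicity one} if $\Hom_\Gamma(\Lambda,H)$ has rank one. We say that $S$ has \emph{codimension one} in moduli space if the Kodaira-Spencer map has rank $h^{2,1}-1$ at some point. Equivalently, at that point the $(2,1)$-parts of the derivatives of the holomorphic three-form $\Omega$ along $S$ span a hyperplane in $H^{2,1}$.

\begin{proposition}\label{prop:mult}
Let $\Lambda$ be a flux system with nonconstant $\tau$.
\begin{enumerate}
\item[(a)] If $\Lambda$ is the only flux system on $S$, then it has multiplicity one unless, locally on $S$,
\begin{equation}\label{eq:linear}
\Omega\ \propto\ \alpha+\tau\beta\qquad\text{for flat complex classes }\alpha,\beta .
\end{equation}
\item[(b)] If $S$ has codimension one, then $\Lambda$ is the only flux system on $S$. If also $h^{2,1}\ge3$, then $\Lambda$ has multiplicity one.
\end{enumerate}
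\end{proposition}

\begin{proof}
(a) By (F1), $W=\Hom_\Gamma(\Lambda,H)\otimes\Q$ is a Hodge structure of weight zero. Suppose it has type $(0,0)$. Then the image of each nonzero $w\in W$ spans a flux system. By (F2) and Schur's lemma, independent elements have different images, so $\dim W=1$.

Otherwise, choose a nonzero $w\in W^{p,-p}$ with $p>0$. It is injective on $\Lambda\otimes\CC$ by (F2), so $w(f)-\tau w(h)$ is a nonzero class of type $(2+p,1-p)$. This forces $p=1$ and gives Eq.~\ref{eq:linear}.

(b) Any flux system is flat and orthogonal to $\Omega$, and is therefore orthogonal to the derivatives of $\Omega$. Its class $\bar G_3\in H^{1,2}$ thus annihilates a given hyperplane in $H^{2,1}$. This fixes $\bar G_3$ up to scale at one point, and so fixes the system. If Eq.~\ref{eq:linear} holds, the derivatives of $\Omega$ span at most a line modulo $\Omega$, so $h^{2,1}\le2$.
\end{proof}

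Eq.~\ref{eq:linear} is easy to exclude in examples, since it says that the periods of $\Omega$ span at most a two-dimensional space of functions on $S$.

\section{F-Theory and Galois Representations}
\label{sec:general}

We can now state our main result.

\begin{theorem}\label{thm:main}
Let $\Lambda$ be a flux system of multiplicity one with nonconstant $\tau$. There are an extension $K'/K$ in $\CC$ of degree at most $h^{2,1}$ and an elliptic curve $\E$ over $S_{K'}$ such that:
\begin{enumerate}
\item[(a)] $\E_\CC$ is isomorphic to the F-theory fiber $\E_\Lambda$;
\item[(b)] for every prime $\ell$, the submodule $\Lambda\otimes\Z_\ell\subset H_\ell$ is stable under $\pi_1(S_{K'})$, and as representations of this group
\begin{equation}\label{eq:main}
\Lambda\otimes\Z_\ell\ \cong\ H^1_\ell(\E)(-1).
\end{equation}
\end{enumerate}
These properties determine $\E$ up to isomorphism over $S_{K'}$. If $\Lambda$ is the only flux system on $S$, then $K'=K$.
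\end{theorem}

The proof takes the next three subsections. We first find the field of definition, then choose a twist that works for $\ell=2$, and finally show that it works for every $\ell$.

\subsection{The Field of Definition}

Let $\sigma\in\Aut(\CC/K)$. Since the family is defined over $K$, conjugation by $\sigma$ preserves $S_\CC$ and the sheaf $H_\ell$. It takes $\E_\Lambda$ to another elliptic curve $\E_\Lambda^\sigma$ over $S_\CC$, again with nonconstant $j$. It takes the inclusion of $\Lambda\otimes\Z_\ell$ to a saturated embedding
\[
i_\ell^\sigma:H^1_\ell(\E^\sigma_\Lambda)\longrightarrow H_\ell .
\]
The image is $\sigma(\Lambda\otimes\Z_\ell)$, where $\sigma|_{\bar K}\in G_K$ acts on the $\pi_1(S_{\bar K})$-stable submodules of $H_\ell$ through Eq.~\ref{eq:pi1}.

We claim that all the $i^\sigma_\ell$ come from a single map of integral lattices. Conjugation is an equivalence of categories of $\ell$-adic sheaves. By multiplicity one, the module
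\[
\Hom_{\pi_1(S_\CC)}\big(H^1_\ell(\E^\sigma_\Lambda),H_\ell\big)=\Hom_\Gamma\big(H^1(\E^\sigma_\Lambda),H\big)\otimes\Z_\ell
\]
is therefore free of rank one, and $i_\ell^\sigma$ generates it because it is saturated. So $\Hom_\Gamma(H^1(\E^\sigma_\Lambda),H)$ has a single generator $i^\sigma$, which is a unit multiple of $i_\ell^\sigma$ for every $\ell$. In particular $i^\sigma$ is a saturated embedding.

By (F1), $i^\sigma$ spans a Hodge structure of rank one and weight two, which must have type $(1,1)$. Its image $\Lambda^\sigma$ is thus a flux system of multiplicity one with nonconstant $\tau$, and
\begin{equation}\label{eq:conj}
\E_{\Lambda^\sigma}\cong\E_\Lambda^\sigma,\qquad \Lambda^\sigma\otimes\Z_\ell=\sigma(\Lambda\otimes\Z_\ell)\quad\text{for all }\ell .
\end{equation}
A saturated sublattice is determined by any one of its completions. So $G_K$ permutes the set of such flux systems, with closed stabilizers.

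Distinct members of this set are irreducible and, by multiplicity one, pairwise non-isomorphic over $\Q$. Their sum is therefore direct. It lies in $H^{2,1}\oplus H^{1,2}$, so the set has at most $h^{2,1}$ members. Let $K'$ be the fixed field of the stabilizer of $\Lambda$. Then $[K':K]\le h^{2,1}$, and $K'=K$ if $\Lambda$ is the only flux system.

For the rest of the proof we replace $K$ by $K'$. By Eq.~\ref{eq:conj}, every $\Lambda\otimes\Z_\ell$ is stable under $\pi_1(S)$. The same equation shows that the function $j(\E_\Lambda)\in\CC(S)$ is fixed by $\Aut(\CC/K)$, so
\begin{equation}\label{eq:jrational}
j(\tau)\in K(S).
\end{equation}
This accounts for the rationality of $j(\tau)$ observed in \cite{KNY2,CdOKM}.

\subsection{The Twist}

Let $\cG$ and $\cG^{\rm geo}$ be the absolute Galois groups of $K(S)$ and $\bar K(S)$. They surject onto $\pi_1(S)$ and $\pi_1(S_{\bar K})$. Choose any elliptic curve $E_0$ over $K(S)$ with invariant $j(\tau)$, and put
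\[
V=H^1_2(E_0)(-1)\otimes\Q_2,\qquad V'=\Lambda\otimes\Q_2 .
\]
By (F3), over $\CC(S)$ the curve $\E_\Lambda$ is the twist of $E_0$ by a character $\eta$ with $\eta^2=1$. Thus $V'\cong V\otimes\eta$ under the Galois group of $\CC(S)$. Both $V$ and $V'$ factor through its quotient $\cG^{\rm geo}$, so $\eta$ does too.

By (F2), $\eta$ is the only quadratic or trivial character of $\cG^{\rm geo}$ with $V'\cong V\otimes\eta$. It is therefore invariant under conjugation by $\cG$, and its kernel is normal in $\cG$. By Schur's lemma, $\Hom_{\ker\eta}(V,V')$ is a line. The group $\cG$ acts on it by a continuous character $\chi$ extending $\eta$, and
\[
V'\cong V\otimes\chi\qquad\text{as representations of }\cG .
\]
The Weil pairing gives $\det V=\Q_2(-3)$, and the cup product gives $\det V'=\Q_2(-3)$. Hence $\chi^2=1$. Let $E$ be the twist of $E_0$ by $\chi$. Then $E$ becomes the generic fiber of $\E_\Lambda$ over $\CC(S)$, and
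\begin{equation}\label{eq:two}
H^1_2(E)(-1)\otimes\Q_2\cong\Lambda\otimes\Q_2 .
\end{equation}
By (F2), no other quadratic twist has this property. This proves the uniqueness statement.

Next we extend $E$ over all of $S$. The right side of Eq.~\ref{eq:two} is unramified on $S$, so $E$ has good reduction along every prime divisor by the N\'eron-Ogg-Shafarevich criterion \cite[\S VII.7]{Silverman}. The local rings of $S$ are factorial. Near any point we can therefore rescale a short Weierstrass equation so that it is minimal along every prime divisor through that point. Its discriminant is then a unit. Isomorphisms between generic fibers of elliptic curves extend uniquely over a normal base, so these local models glue to an elliptic curve $\E$ over $S$. For the same reason $\E_\CC\cong\E_\Lambda$, which is (a).

\subsection{Independence of $\ell$}

By (a) and multiplicity one, the space
\[
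W_\ell=\Hom_{\pi_1(S_{\bar K})}\big(H^1_\ell(\E)(-1),H_\ell\big)\otimes\Q_\ell
\]
is a line, spanned by an embedding with image $\Lambda\otimes\Z_\ell$. The group $G_K$ acts on it by a character $\chi_\ell$, and (b) is the statement that every $\chi_\ell$ is trivial. Comparing determinants as above gives $\chi_\ell^2=1$, and Eq.~\ref{eq:two} gives $\chi_2=1$. We will recover $\chi_\ell$ from point counts, which do not involve $\ell$.

Let $\cF=H_\ell\otimes H^1_\ell(\E)\otimes\Q_\ell$. Then $\cF^\vee=\cF(4)$ and $H^0(S_{\bar K},\cF)=W_\ell(-2)$, so Poincar\'e duality gives
\begin{equation}\label{eq:top}
H^{2d}_c(S_{\bar K},\cF)=W_\ell^\vee(-d-2).
\end{equation}
Extend $S$, $\mathcal X$ and $\E$ over the integers of $K$ with finitely many primes inverted. By constructibility and base change, for fixed $\ell$ and almost all primes $\mathfrak p$ the groups $H^i_c(S_{\bar K},\cF)$ agree with those of the reduction modulo $\mathfrak p$. Let $\mathbb F_q$ be the residue field at such a prime.

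For $s\in S(\mathbb F_{q^m})$, let $A(s)$ and $a(s)$ be the traces of Frobenius on $H^3(X_s)$ and $H^1(\E_s)$. By Deligne's theorems \cite{WeilII}, these are integers independent of $\ell$, the sheaf $\cF$ is pure of weight four, and the Frobenius eigenvalues on $H^i_c$ have absolute value at most $q^{(i+4)/2}$. The trace formula and Eq.~\ref{eq:top} then give
\begin{equation}\label{eq:correlation}
\sum_{s\in S(\mathbb F_{q^m})}A(s)\,a(s)=\chi_\ell(\mathrm{Fr}_{\mathfrak p})^m\,q^{m(d+2)}+O\big(q^{m(d+3/2)}\big).
\end{equation}
So $\chi_\ell(\mathrm{Fr}_{\mathfrak p})$ is the sign of the left side for large odd $m$. It follows that $\chi_\ell(\mathrm{Fr}_{\mathfrak p})=\chi_2(\mathrm{Fr}_{\mathfrak p})=1$ for almost all $\mathfrak p$, and $\chi_\ell=1$ by the Chebotarev density theorem. This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Modularity}

We now specialize Eq.~\ref{eq:main} to a point, and use the cup product to split off the fluxes. With Proposition~\ref{prop:mult}, this gives the following.

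\begin{corollary}\label{cor:modular}
Let $S$ have codimension one and carry a flux system with nonconstant $\tau$. Suppose that $h^{2,1}\ge3$, or more generally that Eq.~\ref{eq:linear} fails. Then at every point $s$ of $S$ over a number field $K_1\supset K$, the F-theory fiber has a model $\E_s$ over $K_1$, and the fluxes span a direct summand $H^1(\E_s,\Q_\ell)(-1)$ of the $G_{K_1}$-representation $H^3(X_s,\Q_\ell)$.
\end{corollary}

In particular $\E_s$ has good reduction wherever $X_s$ does. At such a prime $\mathfrak p$, of norm $q$, the numerator of the $\zeta$-function of $X_s$ is divisible by
\[
1-q\,a_{\mathfrak p}(\E_s)\,T+q^3T^2 .
\]
For $K_1=\Q$ the $a_p$ are the coefficients of a weight-two newform \cite{modularity}, whose level is the conductor of $\E_s$. This is the flux modularity conjecture for these vacua. The same conclusion holds with Hilbert modular forms over real quadratic fields \cite{FLS}. Elliptic curves are also modular over $\Q(i)$ and $\Q(\sqrt{-2})$, the imaginary quadratic fields considered in \cite{KNY2}, by \cite{CN}. A proof for all imaginary quadratic fields has been announced in \cite{OpenAI}.

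The symmetric loci of \cite{CdOKM} have codimension one. They reach the large complex structure point, where there are periods growing like $1,t,t^2,t^3$, so Eq.~\ref{eq:linear} fails. Corollary~\ref{cor:modular} thus applies to every smooth projective family over $\Q$ that realizes such a locus with varying $\tau$.

Theorem~\ref{thm:main} also explains how one point can fix the rational model of a whole family.

\begin{corollary}\label{cor:onepoint}
In Theorem~\ref{thm:main}, let $\E'$ be any elliptic curve over $S_{K'}$ with $\E'_\CC\cong\E_\Lambda$. Then $\E'$ is the twist of $\E$ by a constant $\delta\in K'^\times$. Suppose that $\E'_s$ and $\E_s$ have isomorphic Galois representations at one point $s\in S(K')$. Then either $\delta$ is a square, or $\E_s$ has complex multiplication defined over $K'(\sqrt\delta)$.
\end{corollary}

\begin{proof}
The twisting character becomes trivial over $\CC(S)$, so it factors through $G_{K'}$. If it is nontrivial, the isomorphism at $s$ gives a nonscalar endomorphism of $H^1(\E_s,\Q_\ell)$ commuting with $G_{K'(\sqrt\delta)}$. By Faltings' isogeny theorem \cite{Faltings}, $\E_s$ then has an extra endomorphism over that field.
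\end{proof}

KNY matched their family at $\phi=0$, where the curve is $y^2=x^3+x$ and has complex multiplication by $\Q(i)$. The remaining ambiguity $\delta=\pm1$ is the choice between their two families $\E_{\pm\phi}$.

\section{A Case Study: The CY3s in $\PP(1,1,2,2,2)$ and $\PP(1,1,2,2,6)$}
\label{sec:case}

We now compute the curve $\E$ in two examples, which can be handled together. Let $n\in\{4,6\}$ and $k=n-3$. Let $K\subset\CC$ be any finitely generated field, and take $b,c\in K$ with $c\ne0$ and $\Delta=b^2-4c\ne0$. Define
\begin{equation}\label{eq:X}
X_{b,c}:\quad x_1^{2n}+b\,x_1^nx_2^n+c\,x_2^{2n}+x_3^n+x_4^n+x_5^{n/k}=0\quad\subset\ \PP(1,1,2,2,2k).
\end{equation}
Rescaling $x_2$ shows that this is a model over $K$ of the point $\psi=0$, $\phi^2=b^2/4c$ in the two-parameter families of \cite{CdOFKM}.

Let $G$ be the group of rescalings $x_i\to\alpha_ix_i$ that fix $x_1\cdots x_5$ and each monomial in Eq.~\ref{eq:X}. The mirror $Y_{b,c}$ is Batyrev's projective crepant resolution of $X_{b,c}/G$ \cite{Batyrev}. It is obtained by subdividing a fan, so it is defined over $K$. The condition $c\Delta\ne0$ makes $X_{b,c}$ transverse to every coordinate torus, so $Y_{b,c}$ is smooth. It has $h^{2,1}=2$ \cite{CdOFKM}.

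\subsection{Rational Models and Their Elliptic Curves}

\begin{theorem}\label{thm:split}
Let $E_{b,c}$ be the elliptic curve $y^2=t^3+bt^2+ct$. For both $n=4$ and $n=6$ there is a decomposition
\begin{equation}\label{eq:split}
H^3(Y_{b,c})=H^3(X_{b,c})^G=H^1(E_{b,c})(-1)\oplus M
\end{equation}
of rational Hodge structures which, after tensoring with any $\Q_\ell$, is a decomposition of $G_K$-representations. The equation $x_3^n+x_4^n=0$ defines a surface in $Y_{b,c}$ birational over $K$ to $E_{b,c}\times\PP^1$. Pullback to a resolution $D$ of this surface kills $M$ and maps the first summand isomorphically onto $H^3(D)$.
\end{theorem}

The proof is in Appendix~\ref{app}. The idea is to write an open part of $Y_{b,c}$ as a cyclic quotient of a curve times a fixed surface, and then to check that this open part accounts for all six dimensions of $H^3$.

The construction works in families, so the first summand defines a flux system on the line $\psi=0$. By Proposition~\ref{prop:mult}(b) it is the only one, and so for the octic it is the system studied in \cite{DeWolfe,KNY1,KNY2}. The surface $D$ supplies the algebraic correspondence that the Hodge conjecture predicts.

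Take $(b,c)=(-2\phi,1)$. The substitution $t=x+2\phi/3$ turns $y^2=t^3-2\phi t^2+t$ into Eq.~\ref{eq:KNY}, and we obtain the following.

\begin{corollary}\label{cor:KNY}
The conjecture of \cite{KNY2} is true. For every $\phi\ne\pm1$ in a number field, the fluxes on the mirror of Eq.~\ref{eq:octic} span the Galois representation $H^1(\E_\phi,\Q_\ell)(-1)$. The same curve serves for $\PP(1,1,2,2,6)$.
\end{corollary}

At $\phi=\pm1$ both the hypersurface and the curve degenerate.

We can also pass from a curve back to a threefold, as in Table~\ref{tab:models}. Replacing $(b,c)$ by $(\delta b,\delta^2c)$ preserves $\phi^2$ and twists $E_{b,c}$ by $\delta$. The case $\delta=-1$ proves that the two models of \cite{KNY2} always differ by the character of $\Q(i)$. Sen's fiber $y^2=x^3+(C-3)x+(C-2)$ becomes $E_{-3,C}$ on setting $t=x+1$. Hence
\[
x_1^8-3x_1^4x_2^4+Cx_2^8+x_3^4+x_4^4+x_5^4=0,\qquad C=\frac{9}{4\phi^2},
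\]
is a model whose eigenform is that of the untwisted Sen curve. The existence of such a model was suggested in \cite{KNY2}. In all, the curves $E_{b,c}$ are exactly the elliptic curves with a $K$-rational point of order two.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|}\hline
Model $(b,c)$ of the threefold & Elliptic curve $E_{b,c}$\\\hline
$(-2\phi,\,1)$ & $\E_\phi$\\\hline
$(2\phi,\,1)$ & $\E_{-\phi}$, the twist of $\E_\phi$ by $-1$\\\hline
$(-2\delta\phi,\,\delta^2)$ & the twist of $\E_\phi$ by $\delta$\\\hline
$\big(-3,\,9/(4\phi^2)\big)$ & Sen's curve, the twist of $\E_\phi$ by $3/(2\phi)$\\\hline
\end{tabular}
\caption{Rational models of one point in moduli space and their elliptic curves. The last row requires $\phi\ne0$.}
\label{tab:models}
\end{table}

\subsection{The Rest of the Cohomology}

The summand $M$ contains $\Omega$. To describe it, let $\cC$ be the smooth projective curve with equation
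\begin{equation}\label{eq:curve}
y^n=t+b+c/t .
\end{equation}
With $\nu=t-c/t$, this is the hyperelliptic curve $\nu^2=y^{2n}-2by^n+\Delta$ of genus $n-1$. The group $\mu_n$ acts by rescaling $y$, and we write $V_\chi$ for the eigenspace of $H^1(\cC)$ with character $\chi$. The holomorphic differentials are $y^{i-1}dy/\nu$ for $1\le i\le n-1$. So $V_\chi=0$ for trivial $\chi$, and every other $V_\chi$ is two-dimensional, of type $(1,0)+(0,1)$.

Let $L=\Q(\mu_n)$, which is $\Q(i)$ or $\Q(\sqrt{-3})$, and let $\chi,\bar\chi$ be the two faithful characters of $\mu_n$. Appendix~\ref{app} shows that, with coefficients in $L$ or $\bar\Q_\ell$,
\begin{equation}\label{eq:M}
M=(V_\chi\otimes T_\chi)\oplus(V_{\bar\chi}\otimes T_{\bar\chi}).
\end{equation}
Here $T_\chi$ is a line of Hodge type $(2,0)$, independent of $b$ and $c$, on which $G_L$ acts by an algebraic Hecke character $\Psi$ of the corresponding infinity type. Galois elements that act nontrivially on $L$ exchange the two terms.

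\begin{theorem}\label{thm:L}
Let $b,c\in\Q$, and let $f_E$ be the newform of $E_{b,c}$. There are a newform $f_2$ of weight two, possibly with character, and a newform $f_3$ of weight three with complex multiplication by $L$, such that $M\otimes\bar\Q_\ell\cong\rho_{f_2}\otimes\rho_{f_3}$ for every $\ell$. Consequently
\begin{equation}\label{eq:L}
L\big(H^3(Y_{b,c}),s\big)=L(f_E,s-1)\,L(f_2\times f_3,s).
\end{equation}
This function is entire and satisfies a functional equation relating $s$ and $4-s$.
\end{theorem}

\begin{proof}
Fix an embedding $\bar\Q\to\bar\Q_\ell$ for each $\ell$. Let $\zeta$ generate $\mu_n$, and let $A\subset\mathrm{Jac}(\cC)$ be the abelian subvariety on which $\zeta$ satisfies the $n$th cyclotomic polynomial. It is a surface defined over $\Q$, with $H^1(A)=V_\chi\oplus V_{\bar\chi}$. For $r$ with $r^n=\Delta$, the map
\[
\iota:(y,\nu)\mapsto\big(r/y,\ r^{n/2}\nu/y^n\big)
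\]
is an involution of $\cC$ with $\iota\zeta\iota=\zeta^{-1}$. So $\zeta$ and $\iota$ generate the split quaternion algebra $\cA=L\oplus L\iota\cong M_2(\Q)$ of endomorphisms of $H^1(A,\Q)$. Another choice of $r$ multiplies $\iota$ by a power of $\zeta$ and a sign, so $\cA$ is stable under $G_\Q$.

By the Skolem-Noether theorem, $G_\Q$ acts on $\cA$ through a homomorphism to $\mathrm{PGL}_2(\Q)$ with finite image. By Tate's lifting theorem \cite[\S6]{Serre}, this lifts to a representation $R:G_\Q\to\mathrm{GL}_2(F)=(\cA\otimes F)^\times$ with finite image, for some number field $F\supset L$. The operators $R(\sigma)^{-1}\sigma$ on $H^1(A,\Q_\ell)\otimes F$ commute with $\cA$, and therefore form a representation of $G_\Q$. Thus
\begin{equation}\label{eq:tensor}
H^1(A,\bar\Q_\ell)\cong R\otimes\rho
\end{equation}
for a two-dimensional representation $\rho$ of $G_\Q$.

We next show that $\rho$ is modular. The multiplicativity of $R(\sigma)^{-1}\sigma$ says that $R^{-1}$ is a descent datum, up to isogeny, on the abelian variety $A\otimes F\sim A^{[F:\Q]}$. Such data are effective \cite[\S8]{Ribet}. We obtain an abelian variety over $\Q$ whose cohomology is $H^1(A,\Q_\ell)\otimes F$ with the action $R(\sigma)^{-1}\sigma$. All of $M_2(F)$ acts on it over $\Q$, so it is isogenous to $B^2$, where $B$ has dimension $[F:\Q]$ and carries an action of $F$ over $\Q$. In other words, $B$ is of $\mathrm{GL}_2$-type. Every such variety is isogenous to a power of a simple factor of some $J_1(N)$, by \cite[Theorems 2.1, 4.4]{Ribet} and Serre's conjecture, proved in \cite{KW}. Since $\rho$ is the component of $H^1(B,\bar\Q_\ell)$ belonging to the given embedding of $F$, we have $\rho=\rho_{f_2}$ for a weight-two newform $f_2$ independent of $\ell$.

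The subgroup $G_L$ fixes $\zeta\in\cA$, so $R(G_L)$ preserves the two eigenlines of $\zeta$. By Eq.~\ref{eq:tensor}, $V_\chi\cong\theta\otimes\rho|_{G_L}$ for a character $\theta$ of finite order. Eq.~\ref{eq:M} now gives
\[
M\cong\Ind_{G_L}^{G_\Q}\big(\rho|_{G_L}\otimes\theta\Psi\big)\cong\rho\otimes\Ind_{G_L}^{G_\Q}(\theta\Psi).
\]
The last factor is the representation of the theta series of $\theta\Psi$, which is a newform $f_3$ of weight three.

Eq.~\ref{eq:L} follows, with the bad Euler factors matched by local-global compatibility \cite{Carayol}. The Rankin-Selberg factor has a continuation and a functional equation \cite{Jacquet}. It has no pole because $f_2$ and $f_3$ have different weights.
\end{proof}

\subsection{Extra Vacua and Attractors}

The algebra $\cA\cong M_2(\Q)$ exists for all complex $b,c$, so $A$ is always isogenous over $\CC$ to the square of an elliptic curve $\tilde E$. This second curve determines all the remaining vacua on $\psi=0$. Recall that a rank-two attractor is a point at which $H^{3,0}\oplus H^{0,3}$ is spanned by rational classes.

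\begin{proposition}\label{prop:attractor}
If $\tilde E$ has complex multiplication by an order of $L$, then $Y_{b,c}$ is a rank-two attractor, and the rational classes in $H^{2,1}\oplus H^{1,2}$ form a space of dimension four. Otherwise it is not a rank-two attractor, and this space is the first summand in Eq.~\ref{eq:split}.
\end{proposition}

\begin{proof}
We have $H^1(A,\Q)=H^1(\tilde E,\Q)\otimes\Q^2$, with $\cA$ acting on the second factor. Projection to the first term of Eq.~\ref{eq:M} therefore identifies the rational classes $x\in M$ with classes $x_\chi\in H^1(\tilde E,L)$. The other component of $x$ is the complex conjugate of $x_\chi$.

Since $T_\chi$ has type $(2,0)$, the class $x$ lies in $H^{3,0}\oplus H^{0,3}$ exactly when $x_\chi\in H^{1,0}(\tilde E)$. Likewise it lies in $H^{2,1}\oplus H^{1,2}$ exactly when $x_\chi\in H^{0,1}(\tilde E)$. Each of these lines contains a nonzero $L$-rational class exactly when the period ratio of $\tilde E$ lies in $L$. In that case the solutions form an $L$-line, which has dimension two over $\Q$.
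\end{proof}

For the octic we can write $\tilde E$ down. Put $x=y^2$, $\xi=(x+r)^2/x$ and $\omega=y\nu(x+r)/x^2$. Then
\[
\omega^2=\xi\,(x^2-2b+r^4/x^2)=\xi\big(\xi^2-4r\xi+2(r^2-b)\big).
\]
This map factors through the genus-two curve with coordinates $(x,y\nu)$, whose differentials $dy/\nu$ and $y^2dy/\nu$ are those of $A$. So we may take the cubic to be $\tilde E$. Let $t_\pm=(-b\pm r^2)/2$ be the roots of $t^2+bt+c$, and let $\lambda=t_+/t_-$. Then
\begin{equation}\label{eq:jtilde}
j(\tilde E)=\frac{64\,(5r^2+3b)^3}{(r^2-b)^2(r^2+b)}=\frac{64\,(4-\lambda)^3}{\lambda^2},\qquad \phi^2=\frac{(1+\lambda)^2}{4\lambda}.
\end{equation}
This function is nonconstant, and the points of $\Q(i)$ are dense in the upper half plane. Rank-two attractors are therefore dense in the line $\psi=0$.

Some of them are defined over $\Q$. The model $(b,c)=(7,-8)$ has $\lambda=-8$ and $j(\tilde E)=1728$. For two more examples, recall the class invariants $G_N$, which satisfy \cite{Weber}
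\[
j(\sqrt{-N})=64\,\frac{(4G_N^{24}-1)^3}{G_N^{24}},\qquad G_9^{12}=7+4\sqrt3,\qquad G_{25}^{12}=161+72\sqrt5 .
\]
Taking $\lambda=G_N^{-24}$ in Eq.~\ref{eq:jtilde} gives $j(\tilde E)=j(3i)$ at $\phi=7$ and $j(\tilde E)=j(5i)$ at $\phi=161$. Both points are thus rank-two attractors. The first is one of the points tabulated in \cite{KNY2}.

Eq.~\ref{eq:jtilde} also lets us compare with Section~\ref{sec:general}. At $\phi=1$ the invariant $j(\tilde E)$ is finite, while $j(\E_\phi)$ has a pole. The local monodromy there has finite order on $M$ and infinite order on the fluxes, so the flux system has multiplicity one. The period computation in \cite{KNY2} gives $j(\tau)=j(\E_\phi)$, so the curve $\E$ of Theorem~\ref{thm:main} is a quadratic twist of $\E_\phi$. By Theorem~\ref{thm:split} over $K=\Q(\phi)$, the twist is trivial. The model that KNY chose by hand is therefore the canonical one.

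\section{Conclusion}
\label{sec:conclusion}

We have shown that a varying axiodilaton and a multiplicity-one condition force the F-theory fiber to have an arithmetic model that carries the Galois representation of the fluxes. For the hypersurfaces in $\PP(1,1,2,2,2)$ and $\PP(1,1,2,2,6)$, we located the elliptic curve inside the mirror threefold and proved the modularity of all of $H^3$ for the rational models in Eq.~\ref{eq:X}.

The flux modularity conjecture remains open in general. Our argument needs large monodromy, so it says nothing about isolated vacua or families with constant $\tau$. At higher multiplicity the line $W_\ell$ becomes a larger Galois representation, which we do not control. Even where Theorem~\ref{thm:main} applies, it matches Hodge structures and Galois representations without producing an algebraic cycle. It would be interesting to know whether a ruled surface like $D$ always exists. In the case study, we have not determined the levels of $f_2$ and $f_3$.

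Finally, our results show that a rational model of the family of threefolds fixes a rational model of the fiber. They do not say whether any physical observable depends on this choice, and that question from \cite{KNY2} is still unanswered.

\appendix
\section{Deriving Eqs.~\ref{eq:split} and \ref{eq:M}}
\label{app}

All the maps below are induced by morphisms of varieties over $K$, so they respect both mixed Hodge structures and Galois actions. A birational description of $Y=Y_{b,c}$ would not be enough, since blowing up an elliptic curve adds to $H^3$ a summand of just the kind we want to find. We control this by using weights and $b_3(Y)=6$.

\paragraph{An open subset.}
Put $\Pi=x_1\cdots x_5$. The $G$-invariant Laurent monomials of degree zero are generated by
\[
t=(x_1/x_2)^n,\qquad u=x_3^n/\Pi,\qquad v=x_4^n/\Pi,\qquad w=x_5^{n/k}/\Pi ,
\]
and $uvw^k=\Pi/(x_1x_2)^n$. Divide Eq.~\ref{eq:X} by $\Pi$ and set $z=-u-v-w$. We find that both $X_{b,c}/G$ and $Y$ contain the open set
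\[
U:\qquad uvw^kz=t+b+c/t,\qquad u+v+w+z=0,\qquad tuvwz\ne0 .
\]
Let $\cC^\circ\subset\cC$ be the locus where $t$ and $y$ are finite and nonzero, and define the surface
\[
Z:\qquad uvw^kz=1,\qquad u+v+w+z=0 .
\]
Since $k+3=n$, the group $\mu_n$ acts on $Z$ by scaling. Multiplying $(u,v,w,z)$ by $y$ gives an isomorphism
\begin{equation}\label{eq:twistmap}
(\cC^\circ\times Z)/\mu_n\ \cong\ U,
\end{equation}
where $\zeta\in\mu_n$ acts on the product as $(\zeta,\zeta^{-1})$. Write $T_\chi$ for the $\chi$-eigenspace of $H^2_c(Z)$. We need it for the two faithful characters and for the quadratic character $\epsilon$.

\paragraph{The surface.}
On the Fermat surface $\xi_1^n+\xi_2^n+\xi_3^n+\xi_4^n=0$, set
\[
(u,v,w,z)=\frac{(\xi_1^n,\ \xi_2^n,\ \xi_3^n,\ \xi_4^n)}{\xi_1\xi_2\xi_3^k\xi_4}.
\]
This presents $Z$ as the quotient of the complement of the coordinate curves by the kernel of the character $(1,1,k,1)$ of $\mu_n^4$. Our three eigenspaces belong to the characters $a\cdot(1,1,k,1)$ with $a=\pm1$ or $n/2$. No entry of these vanishes modulo $n$. Each coordinate curve is fixed pointwise by one factor of $\mu_n^4$, so these curves do not contribute, and $T_\chi$ is an eigenspace in $H^2$ of the complete Fermat surface.

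Such an eigenspace is one-dimensional and pure of weight two. For $a=\pm1$ the Hodge types are $(2,0)$ and $(0,2)$, because $1+1+k+1=n$. The group $G_L$ acts on these two lines by Jacobi sums, which are algebraic Hecke characters of the corresponding infinity types. See \cite{WeilJacobi} and \cite[\S7]{DeligneFermat}.

\paragraph{The quadratic character.}
We must determine the Galois action on $T_\epsilon$ exactly, since any sign here would twist the elliptic curve. The curve $Z_0=\{u+v=0\}\subset Z$ has two components,
\[
Z_\pm:\quad u\,w^{(k+1)/2}=\pm1 .
\]
Each is a copy of $\mathbb G_m$ over $\Q$, and a generator of $\mu_n$ exchanges them. So the $\epsilon$-eigenspace of $H^2_c(Z_0)$ is $\Q(-1)$. We claim that restriction gives an isomorphism
\begin{equation}\label{eq:Teps}
T_\epsilon\ \xrightarrow{\ \sim\ }\ H^2_c(Z_0)_\epsilon=\Q(-1).
\end{equation}
Both sides are lines, so it suffices to show that the map is nonzero.

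The quotient $Z/\mu_{n/2}$ is a double cover of the complement of the four lines $uvwz=0$ in $\PP^2$. Since $k$ is odd, it is branched along all four. Blow up their six intersection points. The cover extends to a smooth double cover $\bar Z$ of the blowup, branched only along the four disjoint strict transforms. Each exceptional curve meets the branch locus twice, so every boundary component of $\bar Z$ is preserved by the covering involution.

The line $u+v=0$ meets the four lines only at the two points $u=v=0$ and $w=z=0$. Its strict transform is thus a $(-1)$-curve disjoint from the branch locus. The preimage consists of two disjoint $(-1)$-curves $\bar Z_\pm$, which compactify $Z_\pm/\mu_{n/2}$. The class $\gamma=[\bar Z_+]-[\bar Z_-]$ is odd under the involution, so it has degree zero on every boundary component. It therefore comes from an odd class in $H^2_c(Z/\mu_{n/2})$, that is, from $T_\epsilon$. Since $\gamma\cdot\bar Z_+=-1$, its restriction to $Z_0$ is nonzero. This proves Eq.~\ref{eq:Teps}.

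\paragraph{The threefold.}
In the exact sequence
\[
H^2(Y\setminus U)\longrightarrow H^3_c(U)\longrightarrow H^3(Y),
\]
the first group has weights at most two, because $Y\setminus U$ is proper. The last is pure of weight three. So the weight-three quotient of $H^3_c(U)$ injects into $H^3(Y)$.

The weight-one quotient of $H^1_c(\cC^\circ)$ is $H^1(\cC)$. By Eq.~\ref{eq:twistmap} and the K\"unneth formula, the weight-three quotient of $H^3_c(U)$ contains
\[
(V_\epsilon\otimes T_\epsilon)\oplus(V_\chi\otimes T_\chi)\oplus(V_{\bar\chi}\otimes T_{\bar\chi}).
\]
This space has dimension six, so it is all of $H^3(Y)$. The last two terms are together defined over $\Q$ and stable under $G_K$. We call their sum $M$, which gives Eq.~\ref{eq:M}.

The space $V_\epsilon$ is the first cohomology of $\cC/\mu_{n/2}$. This curve is $E_{b,c}$, because $(ty^{n/2})^2=t^3+bt^2+ct$. By Eq.~\ref{eq:Teps}, the first term is therefore $H^1(E_{b,c})(-1)$.

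The surjection $H^3_c(U)\to H^3(Y)$ factors through $H^3(X_{b,c}/G)=H^3(X_{b,c})^G$. This group injects into $H^3(Y)$ by Poincar\'e duality, which holds rationally for varieties with quotient singularities. So the two are equal, and Eq.~\ref{eq:split} follows.

\paragraph{The ruled surface.}
In $U$, the equation $x_3^n+x_4^n=0$ reads $u+v=0$. It defines
\[
D^\circ=(\cC^\circ\times Z_0)/\mu_n:\qquad \big(u\,w^{(k+1)/2}\big)^2=t+b+c/t ,
\]
which is the product of an open part of $E_{b,c}$ with the line $w\ne0$. Let $D$ be a resolution of its closure in $Y$ that is an isomorphism over $D^\circ$. Then $D$ is birational to $E_{b,c}\times\PP^1$, so $b_3(D)=2$.

The same weight argument identifies $H^3(D)$ with $V_\epsilon\otimes H^2_c(Z_0)_\epsilon$. The pullback $H^3(Y)\to H^3(D)$ is induced by the restriction $H^2_c(Z)\to H^2_c(Z_0)$. It is an isomorphism on $V_\epsilon\otimes T_\epsilon$ by Eq.~\ref{eq:Teps}. It vanishes on $M$, since no faithful character occurs in $H^2_c(Z_0)$. This completes the proof of Theorem~\ref{thm:split}. \qed

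\end{document}
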